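# Minimal group actions on real del Pezzo surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yasinsky's classification of finite groups acting with invariant Picard number one on rational real del Pezzo surfaces. For cubic surfaces the answer becomes a single criterion: the group must have order divisible by 3 and must reverse the orientation of $\mathbb{RP}^3$. We also decide the cubic cases that were left open and correct some entries in the original lists.

## 1. Introduction

### 1.1. The classification problem

A finite subgroup $G$ of the real plane Cremona group can be regularized either on a conic bundle or on an $\mathbb R$-rational del Pezzo surface $X$ with $\operatorname{rk}\operatorname{Pic}(X)^G=1$ [DI2]. In the second case we call $G$ *minimal*. Over $\mathbb C$ such pairs were classified by Dolgachev and Iskovskikh [DI1], and over $\mathbb R$ by Yasinsky [Y].

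The real classification is stated one degree at a time, and its central result is the theorem on cubic surfaces [Y, Theorem 7.4]. We prove it in all degrees.

**Theorem 1.1.** *Let $X$ be an $\mathbb R$-rational del Pezzo surface of degree $d$, and let $G\subset\operatorname{Aut}(X)$ be finite.*

1. *For $d\ge4$ the minimal groups are those of Propositions 3.1 and 4.1.*
2. *For $d=3$ the group $G$ is minimal if and only if $3$ divides $|G|$ and some element of $G$ reverses the orientation of $\mathbb{RP}^3$. The surfaces, groups and real structures are listed in Theorem 5.1 and Corollary 5.2.*
3. *For $d=2$ every group containing the Geiser involution is minimal. The other minimal groups are described in Proposition 6.1.*
4. *For $d=1$ the group $G$ is minimal if and only if it contains the Bertini involution. These groups are listed in Proposition 7.1.*

The supplementary results of [Y] on Sarkisov links and linearization are not discussed here.

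### 1.2. Earlier work and the present method

The proof of the cubic theorem in [Y] starts from the complex automorphism groups and their minimal subgroups. It then examines real forms using Sylvester pentahedra, Eckardt points, Galois cohomology and Segre's tables. In degrees 2 and 1 it relies on conjugacy classes in Weyl groups, on the classification of groups of odd order [Y0], and on Trepalin's configurations of $(-1)$-curves. We replace these by three observations.

- A real cubic with a symmetry of order 3 automatically has reflections, and only five reflection groups are possible.
- For $d\le3$ the residue theorem gives the action on the Picard group by one formula in each degree.
- If $G$ is minimal, then $G$-invariant complex divisor classes orthogonal to $K_X$ have even intersection numbers.

Dolgachev and Duncan [DD] already used reflections to control automorphisms of cubics over algebraically closed fields. The parity statement is a form of the classical vanishing of $H^1(\operatorname{Gal},\operatorname{Pic})$ for rational surfaces [M]. Lemma 2.3 and the bounds on orders of rotations in Sections 6 and 7 follow arguments of [Y].

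Section 3 is standard (compare [DI1], [RZ]). Section 4 uses the conic pencils as in [Bl], [R] and [Y]. The real automorphism groups in degree 4 were recently determined by Boitrel [Bo] through explicit constructions. Smith [Sm] derived from the complex classification the groups acting on cubics over any field of characteristic zero, and involutions were classified in [CMYZ]. We use none of these last three classifications.

### 1.3. Some comments on the statements

Theorem 5.1 answers the questions left open in [Y, Theorem 7.4]: the group $\mathfrak A_4$ is never minimal on a rational cubic, and the minimal groups on all real Fermat cubics are determined. Our lists also differ from those of [Y] (arXiv numbering) in three places.

- The groups $\mathfrak S_3$, $\mathbb Z/6$ and $\mathfrak S_3\times\mathbb Z/2$ are also minimal on the Clebsch cubic.
- Proposition 6.3 of [Y] repeats a complex list, but a quartic with 16 real lines has no real automorphism of order 3 or 8. The group $\mathrm D_4\times\mathbb Z/2$ must be added to that list, and $\mathbb Z/4\times\mathbb Z/2$ to the list in Proposition 6.4.
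- Case $(4^-)$ of [Y, Proposition 8.1] never has invariant Picard number one on a rational surface.

What we call minimal is called *strongly minimal* in [Y]. For $d=6,5,3$ that paper assumes only that there is no equivariant contraction, which is equivalent. Indeed, a surface with no such contraction and with larger invariant Picard number has an invariant conic class $C$ [DI2]. One could then contract the disjoint $(-1)$-curves meeting $C$ if $d=6,5$, or the line $-K_X-C$ if $d=3$.

### 1.4. Notation and conventions

- $\Gamma=\langle\sigma\rangle$ is the Galois group of $\mathbb C/\mathbb R$, and $K=K_X$.
- $M=K^\perp\subset\operatorname{Pic}(X_{\mathbb C})$ and $V=M\otimes\mathbb R$. Thus **$G$ is minimal if and only if $\sigma=-1$ on $V^G$.**
- $k$ is the multiplicity of the eigenvalue $-1$ of $\sigma$ on $V$. In the notation of [Y], $\sigma$ has type $A_1^k$.
- $Q_{r,s}$ is the quadric of signature $(r,s)$, and $S(a,b)$ is a blow-up of $S$ at $a$ real points and $b$ conjugate pairs.
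- $\mathrm D_n$ is the dihedral group of order $2n$, and $\omega=e^{2\pi i/3}$.

The basic geometry of complex del Pezzo surfaces is taken from [D, Chapters 8 and 9].

## 2. Some auxiliary results

### 2.1. Consequences of rationality

By Comessatti's theorem (see [K]), a real del Pezzo surface is $\mathbb R$-rational if and only if its real locus is nonempty and connected. It is then $\mathbb P^2(a,b)$, $Q_{2,2}(0,b)$ or $Q_{3,1}(0,b)$, with real locus $\#_{a+1}\mathbb{RP}^2$, a torus or a sphere respectively.

In each of these models $\sigma$ permutes the obvious basis of $\operatorname{Pic}(X_{\mathbb C})$, and $k$ equals $b$, $b$ or $b+1$. In particular $k\le4$. In the next three lemmas $X$ is $\mathbb R$-rational.

**Lemma 2.1.** *If $G$ is minimal, then $x\cdot y$ is even for all $x,y\in M^G$.*

*Proof.* We have $\sigma x=-x$ and $\sigma y=-y$. Since $\sigma$ permutes a basis, $x=u-\sigma u$ for an integral class $u$. Hence $x\cdot y=2\,u\cdot y$. ∎

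**Lemma 2.2.** *Let $H\subset G$ have odd order, and let $N\subset\operatorname{Pic}(X_{\mathbb C})^H$ be a sublattice of odd discriminant containing $K$. Suppose that its orthogonal complement $N'$ in $\operatorname{Pic}(X_{\mathbb C})^H$ is nonzero and fixed pointwise by $G$. Then $G$ is not minimal.*

*Proof.* Invert all odd primes. Averaging over $H$ splits $\operatorname{Pic}(X_{\mathbb C})^H$ off the unimodular lattice $\operatorname{Pic}(X_{\mathbb C})$ as an orthogonal summand, and $N$ splits off in turn. So $N'\subset M^G$ has odd discriminant, and Lemma 2.1 applies. ∎

**Lemma 2.3.** *Let $d\le2$, and let $\iota$ be the Geiser or Bertini involution. Let $g$ be an involution such that $\dim V^g=4$ and $\iota g$ fixes a curve of genus one pointwise. Then $\langle g\rangle$ is not minimal.*

*Proof.* Recall that $\iota=-1$ on $V$. If $\langle g\rangle$ were minimal, then $k\le4$ would force $\sigma=\iota g$ on $V$. Then $\iota g$ would permute the exceptional curves of the real blow-up model. It would therefore descend to a nontrivial automorphism of a plane or a quadric, and such an automorphism fixes only rational curves. ∎

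### 2.2. Residues

We use the following theorem of Griffiths [G], extended to weighted hypersurfaces by Steenbrink [St]. Let $\Phi$ be a form of degree $m$ in variables $x_0,\dots,x_3$ of weights $a_0,\dots,a_3$, with an isolated critical point. Let $J$ be the quotient of the polynomial ring by the partial derivatives of $\Phi$. Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_3$ with the Euler vector field. Then $A\mapsto\operatorname{Res}(A\Omega/\Phi^2)$ identifies $J_{2m-\sum a_i}$ with the primitive $(1,1)$-cohomology of $\{\Phi=0\}$.

For a del Pezzo surface and a group of graded linear substitutions preserving $\Phi$, this gives

$$V\otimes\mathbb C\;\cong\;J_{2m-\sum a_i}\otimes\det. \tag{1}$$

All our representations are real, so we do not distinguish them from their duals.

## 3. Del Pezzo surfaces of degree at least 5

**Proposition 3.1.** *The minimal pairs with $d\ge5$ are exactly the following.*

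1. *$X=\mathbb P^2$, and $G$ is conjugate to a finite subgroup of $\mathrm{SO}(3)$.*
2. *$X=Q_{3,1}$, and $G$ is conjugate to a finite subgroup of $\mathrm O(3)$.*
3. *$X=Q_{2,2}$, and $G$ exchanges the rulings. The subgroup preserving them is a fibre product of two copies of a cyclic or dihedral group.*
4. *$X=\mathbb P^2(3,0)$ and $\operatorname{Aut}(X)=(\mathbb R^*)^2\rtimes\mathrm D_6$. The image of $G$ in $\mathrm D_6$ is transitive on the six lines, so it is $\mathbb Z/6$, $\mathfrak S_3$ or $\mathrm D_6$. The kernel lies in $(\mathbb Z/2)^2$.*
5. *$X=Q_{2,2}(0,1)$ and $\operatorname{Aut}(X)=\mathrm{SO}(2)^2\rtimes\mathrm D_6$. The image of $G$ in $\mathrm D_6$ has order divisible by $3$. The kernel is a product of at most two cyclic groups.*
6. *$X=\mathbb P^2(4,0)$ and $\operatorname{Aut}(X)=\mathfrak S_5$. The group $G$ is $\mathbb Z/5$, $\mathrm D_5$, $\mathbb Z/5\rtimes\mathbb Z/4$, $\mathfrak A_5$ or $\mathfrak S_5$.*

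*Proof.* A blow-up of $\mathbb P^2_{\mathbb C}$ at one or two points has a distinguished $(-1)$-curve and is excluded. The surfaces $\mathbb P^2$ and $Q_{3,1}$ have Picard number one. For (1), average a scalar product over $G\subset\mathrm{PGL}_3(\mathbb R)=\mathrm{SL}_3(\mathbb R)$. For (2), lift $G$ to the Lorentz transformations preserving the future cone and average a vector inside that cone. In (3), an element exchanging the rulings conjugates the two projections to $\mathrm{PGL}_2(\mathbb R)$, and Goursat's lemma applies.

For $d=6$ and $d=5$ there are three and five conic classes respectively. They are linearly independent, so minimality makes $\Gamma\times G$ transitive on them. The classes fixed by $\sigma$ form a nonempty invariant set, hence $\sigma$ fixes them all.

For $d=5$ these classes span $\operatorname{Pic}(X_{\mathbb C})\otimes\mathbb Q$. So $X=\mathbb P^2(4,0)$, and the minimal groups are the transitive subgroups of $\mathfrak S_5$.

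For $d=6$ write $X_{\mathbb C}=\{x_0y_0=x_1y_1=x_2y_2\}\subset\mathbb P^2\times\mathbb P^2$. Its automorphism group is $(\mathbb C^*)^2\rtimes\mathrm D_6$, where $\mathrm D_6=\mathfrak S_3\times\langle s\rangle$ and $s(x,y)=(y,x)$. Translate a real point of the open orbit to the unit of the torus. Then $\sigma$ is coordinatewise conjugation followed by some $h\in\mathrm D_6$.

Since $h$ fixes the conic classes, $h=1$ or $h=s$. These give the surfaces and automorphism groups in (4) and (5). Finally, $V$ is the sum of the two-dimensional irreducible representation of $\mathfrak S_3$ and the sign character of $\langle s\rangle$, which gives the conditions on $G$. ∎

## 4. Del Pezzo surfaces of degree 4

Here $X$ is the base locus of a real pencil of quadrics in $\mathbb P^4$. The five singular quadrics correspond to five pairs of conic classes $\{C_i,-K-C_i\}$, and the vectors $e_i=2C_i+K$ form an orthogonal basis of $V$.

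Automorphisms and $\sigma$ act on this basis by signed permutations with an even number of sign changes. The group $\operatorname{Aut}(X_{\mathbb C})$ acts faithfully and contains the group $A\cong(\mathbb Z/2)^4$ of all even sign changes [D, §8.6]. By faithfulness, an automorphism is real exactly when it commutes with $\sigma$ on $V$.

Write $\varepsilon_i$ for the change of sign of $e_i$, and put $\tau=(23)(45)$. Let $A_o$ be the centralizer of $\sigma$ in $A$, and let $A'$ be the image of $\operatorname{Aut}(X)$ in $\mathfrak S_5$.

**Proposition 4.1.** *No group is minimal on $\mathbb P^2(1,2)$. For the other rational forms, $\operatorname{Aut}(X)=A_o\rtimes A'$ with the following data.*

| $X$ | $\sigma$ | $A_o$ | largest $A'$ | basis of $V^\sigma$ |
|---|---|---|---|---|
| $\mathbb P^2(5,0)$ | $1$ | $(\mathbb Z/2)^4$ | $\mathrm D_5$ | $e_1,\dots,e_5$ |
| $\mathbb P^2(3,1)$ | $(45)$ | $(\mathbb Z/2)^3$ | $\langle(123),\tau\rangle$ | $e_1,e_2,e_3,e_4+e_5$ |
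| $Q_{2,2}(0,2)$ | $\varepsilon_4\varepsilon_5$ | $(\mathbb Z/2)^4$ | $\langle\tau\rangle$ | $e_1,e_2,e_3$ |
| $Q_{3,1}(0,2)$ | $\varepsilon_2\varepsilon_3(45)$ | $(\mathbb Z/2)^3$ | $\langle\tau\rangle$ | $e_1,e_4+e_5$ |

*A subgroup is minimal if and only if each vector in the last column is negated by one of its elements.*

*Proof.* On $\mathbb P^2(a,b)$ take for $C_i$ the pencils of lines through the five points. Then $\sigma$ permutes the $e_i$ as it permutes the points. On a quadric blown up at $p,\bar p,q,\bar q$, take the rulings $F_1,F_2$ and the classes $F_1+F_2-E_p-E_x$ for $x=\bar p,q,\bar q$. Conjugation fixes the first of these three classes and sends each of the other two to its partner. This gives the columns for $\sigma$, $A_o$ and $V^\sigma$.

On $\mathbb P^2(1,2)$ we have $\sigma=\tau$. A signed permutation commuting with $\tau$ fixes the index 1 and has an even number of sign changes in the other positions. So every real automorphism fixes $e_1\in V^\sigma$.

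The group $A'$ is a finite subgroup of $\mathrm{PGL}_2(\mathbb R)$ acting on the pencil. It preserves the $n$ real singular members, where $n=5$ or $3$ in the table. Its rotations act freely on the real circle, so $A'\subset\mathrm D_n$. Its involutions are double transpositions, since they fix only two points of $\mathbb P^1(\mathbb C)$. In the last two rows $A'$ also preserves a pair of real members, so it has no nontrivial rotation. This gives the bounds on $A'$.

The unsigned permutations in $A'$ are automorphisms, because $A\subset\operatorname{Aut}(X_{\mathbb C})$. They commute with $\sigma$, hence $\operatorname{Aut}(X)=A_o\rtimes A'$.

The bounds are attained. In the plane, blow up the vertices of a regular pentagon, or those of an equilateral triangle together with the two circular points. On $\mathbb P^1\times\mathbb P^1$ use the exchange of factors. For $Q_{2,2}$ blow up $\pm(i,i)$ and $\pm(2i,-2i)$. For $Q_{3,1}$, with real structure $(s,t)\mapsto(\bar t,\bar s)$, blow up $\pm(i,i)$, $(0,1)$ and $(1,0)$.

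Finally, $G$ permutes the given basis of $V^\sigma$ up to sign. The average of a basis vector over $G$ vanishes exactly when some element negates that vector. ∎

To name the abstract groups, write $n$ for $\mathbb Z/n$ and put

$$\mathcal L_0=\{2,\ 2^2,\ 2^3,\ 4,\ 4\times2,\ \mathrm D_4,\ \mathrm D_4\times2\},\qquad \mathcal L=\mathcal L_0\cup\{2^4,\ 2^2\rtimes4,\ 2^4\rtimes2\}.$$

These are the types of nontrivial subgroups of $\mathrm D_4\times2$ and of $A\rtimes\langle\tau\rangle\cong2^2\wr2$ respectively. The criterion gives the following minimal groups.

- **On $Q_{3,1}(0,2)$:** all types in $\mathcal L_0$. The largest automorphism group is $\mathrm D_4\times2$. The element $a=\varepsilon_1\varepsilon_2\varepsilon_4\varepsilon_5$ and the element $a\tau$ each generate a minimal group, and every type has a representative containing one of them.
- **On $Q_{2,2}(0,2)$:** all types in $\mathcal L$. Argue in the same way with $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ and $\varepsilon_1\varepsilon_2\tau$.
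- **On $\mathbb P^2(5,0)$:** the noncyclic types in $\mathcal L$, together with $2^4\rtimes5$ and $2^4\rtimes\mathrm D_5$. For the 2-groups, adjoin $\varepsilon_4\varepsilon_5$ to either of the preceding two elements. Cyclic groups fail, because an element of $\mathrm D_5$ has an odd number of cycles, so one cycle carries an even number of signs. A group of order divisible by 5 either contains $A$ or is conjugate into $\mathrm D_5$, which fixes $\sum e_i$.
- **On $\mathbb P^2(3,1)$:** the groups $H\times2$ for $H=2^2,4,\mathrm D_4,\mathfrak A_4,\mathfrak S_4$, and these $H$ themselves except $\mathfrak A_4$. The largest automorphism group is $\mathfrak S_4\times2$. Its factors act as the full tetrahedral group on $\langle e_1,e_2,e_3\rangle$ and by sign on $e_4+e_5$. The groups $H$ are the tetrahedral subgroups with no fixed vector.

## 5. Del Pezzo surfaces of degree 3: cubic surfaces

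Let $X=\{F=0\}$, where $F$ is a smooth cubic form on $W=\mathbb R^4$. Real cube roots are unique, so each automorphism has a unique linear lift preserving $F$:

$$\operatorname{Aut}(X)=\{g\in\mathrm{GL}(W):F\circ g=F\}.$$

This group is finite, so we regard it as a subgroup of $\mathrm O(4)$. The elements of determinant $-1$ are those reversing the orientation of $\mathbb{RP}^3$. Formula (1) reads

$$V\cong(S^2W-W)\otimes\det. \tag{2}$$

If $X$ is $\mathbb R$-rational, then $X=\mathbb P^2(6-2k,k)$, and it has $27,15,7,3$ real lines for $k=0,1,2,3$. Below, $z$ and $w$ are complex coordinates on real planes in $W$, while $L$ and $C$ are real forms of degrees 1 and 3.

**Theorem 5.1.** *Let $X$ be a smooth $\mathbb R$-rational cubic surface. A group $G\subset\operatorname{Aut}(X)$ is minimal if and only if $3$ divides $|G|$ and $G\not\subset\mathrm{SO}(4)$. If such a group exists, then $X$ is as in one of the following rows.*

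| | $F$ | $\operatorname{Aut}(X)$ | $k$ | proper minimal subgroups |
|---|---|---|---|---|
| (a) | $\operatorname{Re}z^3+z\bar zL(u,v)+C(u,v)$ | $\mathfrak S_3$ | $0,1,3$ | none |
| (b) | $\operatorname{Re}z^3+auz\bar z+bu^3+uv^2$ | $\mathfrak S_3\times\mathbb Z/2$ | $0,1,3$ | $\mathfrak S_3$, $\mathbb Z/6$ |
| (c) | $\alpha x_0^3+x_1^3+\dots+x_4^3$ on $\sum x_i=0$, with $\alpha<\frac1{16}$ or $\alpha>\frac14$, $\alpha\ne1$ | $\mathfrak S_4$ | $3$ if $\alpha<\frac1{16}$; $0$ if $\alpha>\frac14$ | $\mathfrak S_3$ |
| (d) | the same with $\alpha=1$ (Clebsch cubic) | $\mathfrak S_5$ | $0$ | $\mathfrak S_3$, $\mathbb Z/6$, $\mathfrak S_3\times\mathbb Z/2$, $\mathfrak S_4$ |
| (e) | $\operatorname{Re}(z^3+w^3)$ | $\mathfrak S_3\wr\mathbb Z/2$ | $1$ | $\mathfrak S_3$, $\mathbb Z/6$, $\mathfrak S_3\times\mathbb Z/2$, $\mathfrak S_3\times\mathbb Z/3$, $\mathfrak S_3^2$, $(\mathbb Z/3)^2\rtimes\mathbb Z/4$ |

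In [Y] the result is arranged by the complex type of $X$. The types for which $3$ divides $|\operatorname{Aut}(X_{\mathbb C})|$ are as follows [D, §9.5].

- Type I is the Fermat cubic.
- Types III and IV are the other cyclic cubics $x_0^3+f(x_1,x_2,x_3)=0$. Their groups are $\mathcal H\rtimes\mathbb Z/4$ and $\mathcal H\rtimes\mathbb Z/2$, where $\mathcal H$ has order 27 and its centre is generated by $x_0\mapsto\omega x_0$.
- Types II, V, VI and VIII have groups $\mathfrak S_5$, $\mathfrak S_4$, $\mathfrak S_3\times\mathbb Z/2$ and $\mathfrak S_3$. Type II is the Clebsch cubic, and general complex members of (c), (b) and (a) have the other three types.

This list is needed only to translate Theorem 5.1 into that language.

**Corollary 5.2.** *Let $X$ be a smooth $\mathbb R$-rational cubic admitting a minimal group.*

- *In Type I there are three real forms: $x^3+y^3+u^3+v^3$, $\operatorname{Re}z^3+u^3+v^3$ and $\operatorname{Re}(z^3+w^3)$. They lie in rows (c), (b) and (e), with $k=3,3,1$.*
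- *Type II gives row (d), and Type V gives row (c).*
- *Types III and IV give row (a) with $k=3$. In suitable real coordinates $F=x_0^3+x_1^3+x_2^3+x_3^3+\lambda x_1x_2x_3$, and $\mathfrak S_3$ permutes $x_1,x_2,x_3$.*
- *Types VI and VIII give rows (b) and (a). Each of $k=0,1,3$ occurs in both types.*

### 5.1. The five families

Suppose that $G$ is minimal. The sum of a $(\Gamma\times G)$-orbit of lines is an integral multiple of $K$, so the orbit has length divisible by 3. Hence $3$ divides $|G|$.

From now on assume only that $\operatorname{Aut}(X)$ has an element of order 3. On $W=\mathbb C^2$ it can be written as $(\omega z,w)$ or as $(\omega z,\omega w)$.

In the second case $F=\operatorname{Re}f(z,w)$ for a complex binary cubic $f$. Smoothness makes the roots of $f$ distinct, so we may take $f=z^3+w^3$. Thus there is always a symmetry $r=(\omega z,w)$.

Writing $w=u+iv$, invariance under $r$ gives

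$$F=\operatorname{Re}(cz^3)+z\bar zL(u,v)+C(u,v).$$

Smoothness forces $c\ne0$ and $C\neq0$, and we rescale $z$ to make $c=1$. Then $z\mapsto\bar z$ is a symmetry too. So the subgroup $R\subset\operatorname{Aut}(X)$ generated by reflections contains a reflection group of type $A_2$.

The only real lines of $\mathbb P^3$ invariant under $r$ are $z=0$ and $w=0$, and neither lies on $X$. Therefore the number of real lines on $X$ is divisible by 3, and

$$k\in\{0,1,3\}. \tag{3}$$

**The group $R$.** Write $W=W_0\oplus W_1\oplus\cdots$, where $W_0=W^R$ and the other summands carry the irreducible factors of $R$. An irreducible real reflection group has no linear invariant and, up to scale, one quadratic invariant $q_i$. It has a cubic invariant $p_i$ only in type $A_n$ with $n\ge2$, and then only one [H, §3.7]. Hence

$$F=C_0+\sum L_iq_i+\sum c_ip_i,$$

where $C_0$ and the $L_i$ are forms on $W_0$.

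If $i\ge1$ and $\dim W_i\ge2$, then the term $p_i$ must be present, or a complex zero of $q_i$ in $W_i\otimes\mathbb C$ would be a singular point. If $\dim W_i=1$, then $L_i\ne0$, because $X$ is not a cone, and so $W_0\ne0$. This leaves

$$A_2,\qquad A_2\times A_1,\qquad A_3,\qquad A_4,\qquad A_2\times A_2.$$

After rescaling, the first two and the last two give the equations (a), (b), (d) and (e).

For $A_3$ the invariants are $xyz$, $t(x^2+y^2+z^2)$ and $t^3$. Smoothness requires the first two to be present, so we may take

$$F=t(x^2+y^2+z^2)-xyz-\kappa t^3. \tag{4}$$

This is the pencil in (c), with $3\kappa=64\alpha-4$. To see this, put $x_0=-4t$ and let $x_1,\dots,x_4$ be the forms $t-\frac12(\pm x\pm y\pm z)$ with an even number of minus signs in the bracket.

**The full group.** An automorphism $g$ normalizes $R$, so it preserves $W_0$ and permutes the other summands. It preserves each of them, after composing with $z\leftrightarrow w$ if necessary in case (e). We claim that such a $g$ lies in $R$.

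The orthogonal normalizer of the reflection group $A_n$ is $\pm\mathfrak S_{n+1}$, and for $n\ge2$ the element $-1$ negates $p_i$. So after multiplying $g$ by an element of $R$, we may assume that it acts only on $W_0$. It cannot be a reflection, because $R$ fixes $W_0$. This proves the claim when $\dim W_0\le1$.

In case (a) we have $L\neq0$. Otherwise $C$ would be equivalent to $u^3+v^3$ or $\operatorname{Re}w^3$ and would supply another reflection. An orthogonal map of the plane $W_0$ fixing $L$ is trivial or a reflection, so again $g=1$. This establishes the column $\operatorname{Aut}(X)$.

**The pencil (4).** Its singular members are $\kappa=0$ and $\kappa=4$, that is, $\alpha=\frac1{16}$ and $\alpha=\frac14$. The topology of the real locus is constant on each of the three complementary intervals.

- At $\alpha=0$ we have the Fermat cubic. Extracting a cube root identifies its real locus with $\mathbb{RP}^2$, so $k=3$.
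- For small $\kappa>0$, a small sphere around $x=y=z=0$ is a separate component. So the middle interval is not rational.
- At $\alpha=1$ we have the Clebsch cubic, whose 27 lines are classically known to be real. So $k=0$.

### 5.2. The criterion in rows (a)–(d)

Here $\operatorname{Aut}(X)$ is a subgroup of $\mathfrak S_5$ in its reflection representation, and $\det$ is the sign character. Suppose that $G$ contains a subgroup $H$ of order 3.

The normalizer of $H$ in $\mathfrak S_5$ is $\mathfrak S_3\times\mathfrak S_2$, acting as in (b). The $H$-invariant quadratic forms are spanned by $z\bar z,u^2,v^2,uv$, and the linear ones by $u,v$. By (2), **$V^H$ is a plane on which the normalizer acts by the scalar $\det$.**

Suppose that $G\not\subset\mathrm{SO}(4)$. Since $H$ is a Sylow subgroup of $G\cap\mathfrak A_5$, the Frattini argument gives an odd element of $G$ normalizing $H$. Hence $V^G=0$, and $G$ is minimal.

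Suppose now that $G\subset\mathrm{SO}(4)$. In rows (a) and (b) the group $G$ normalizes $H$, so it fixes $V^H$. Lemma 2.2 with $N=\mathbb ZK$ shows that it is not minimal.

In rows (c) and (d), formula (2) shows that $V$ contains the character $\det$. It suffices to check that $\sigma$ fixes this summand, which is clear if $k=0$.

If $k=3$ we are in row (c). By (2), $V$ is a sum of absolutely irreducible $\mathfrak S_4$-modules of dimensions $1,2,3$, and $\sigma$ acts on each by a sign. The two-dimensional one is spanned by differences of the real lines $t=xyz=0$, so its sign is $+$. Since $k=3$, the signs are $+,+,-$, as required.

### 5.3. The criterion in row (e)

Let $\chi$ be the character recording whether the planes $W_1,W_2$ are exchanged. By (2),

$$V=\det\;\oplus\;(\chi\cdot\det)\;\oplus\;U,\qquad U=W_1\otimes W_2\otimes\det,$$

and $U$ is absolutely irreducible of dimension 4.

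The surface contains two triples of skew real lines, $w=-\omega^jz$ and $w=-\omega^j\bar z$. Both triples are preserved by $r$ and by $z\leftrightarrow w$, and they are exchanged by $z\mapsto\bar z$. The difference of their sums is nonzero, since each sum has square $-3$. It is thus a real class spanning the summand $\det$.

Not all lines are real, as $z+w=\bar z+\omega\bar w=0$ shows. So $1\le k\le3$, which forces $k=1$ and $V^\sigma=\det\oplus\, U$. In particular, no subgroup of $\mathrm{SO}(4)$ is minimal.

Conversely, let $3$ divide $|G|$ and let $G\not\subset\mathrm{SO}(4)$. Checking the same three generators shows that every element of determinant $-1$ exchanges, by conjugation, the subgroups generated by $(\omega z,\omega w)$ and $(\omega z,\bar\omega w)$. If $G$ contains one of these subgroups, it therefore contains all of $(\mathbb Z/3)^2$.

In every case, then, $G$ contains a rotation of order 3 of just one plane $W_i$. Such a rotation fixes no nonzero vector of $U$, so $G$ is minimal. The last column of the table lists the subgroups satisfying the criterion. This proves Theorem 5.1. ∎

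### 5.4. Proof of Corollary 5.2

In every row $\operatorname{Aut}(X)$ contains $\mathfrak S_3$, and it is the fixed subgroup of $\Gamma$ in $\operatorname{Aut}(X_{\mathbb C})$. This settles Type VIII. In Type VI the central involution is also fixed. In Type V, an automorphism of $\mathfrak S_4$ fixing $\mathfrak S_3$ pointwise is trivial.

In Type II, $\sigma$ is the standard real structure of the Clebsch cubic followed by some $h\in\mathfrak S_5$ with $h^2=1$, and it acts on $V$ as $h$. By (2), a transposition gives $k=4$ and a double transposition gives $k=2$. So $h=1$ by (3).

In Types III and IV the Sylow 2-subgroups are cyclic, which leaves only row (a). The centre of $\mathcal H$ is $\Gamma$-stable, so its fixed plane and its isolated fixed point are real. Hence $F=x_0^3+f$ over $\mathbb R$, the real locus is $\mathbb{RP}^2$, and $k=3$.

The $\mathfrak S_3$-invariant form $f$ can be rescaled to $z^3+\bar z^3+u^3+\mu uz\bar z$, where $\mu\ne-3$ by smoothness. In the coordinates $x_j=u+\omega^jz+\bar\omega^j\bar z$, this is proportional to $\sum x_j^3+\lambda x_1x_2x_3$ with $\mu=(18-3\lambda)/(3+\lambda)$.

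In Type I, $F$ is a sum of cubes of four complex linear forms. These forms are the factors of the Hessian, so conjugation permutes the four cubes. It does so with zero, one or two transpositions, which gives the three equations. Real automorphisms permute the cubes compatibly with conjugation, which gives $\mathfrak S_4$, $\mathfrak S_3\times\mathbb Z/2$ and $\mathfrak S_3\wr\mathbb Z/2$. The first two surfaces have real locus $\mathbb{RP}^2$. The third is rational because it contains two skew real lines.

Finally, the Clebsch form, $\operatorname{Re}(z^3+w^3)$ and $\operatorname{Re}z^3+u^3+v^3$ have $k=0,1,3$, and each is invariant under a reflection group $A_2\times A_1$. A small general real perturbation preserving $A_2\times A_1$, or only $A_2$, has Type VI or VIII respectively. Such a perturbation does not change the topology of the real locus. ∎

## 6. Del Pezzo surfaces of degree 2

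Write $X=\{w^2=F(x,y,z)\}\subset\mathbb P(1,1,1,2)$, and put $W=\mathbb R^3$ and $\zeta=x+iy$. Rescaling identifies $\operatorname{Aut}(X)$ with the stabilizer of $F$ in $\mathrm{GL}(W)$, acting by $(v,w)\mapsto(gv,\det g\cdot w)$. We regard this group as a subgroup of $\mathrm O(3)$. The Geiser involution is $\gamma=-1$, and (1) gives

$$V\cong S^3W-W. \tag{5}$$

**Proposition 6.1.** *Let $X$ be $\mathbb R$-rational of degree $2$. Then $\operatorname{Aut}(X)=H\times\langle\gamma\rangle$, where $H$ is a group of rotations of a cube. Every subgroup containing $\gamma$ is minimal. A minimal group $G$ not containing $\gamma$ contains a rotation of order $2$ and is isomorphic to one of*

$$\mathbb Z/2,\quad\mathbb Z/4,\quad(\mathbb Z/2)^2,\quad\mathfrak S_3,\quad\mathrm D_4,\quad\mathfrak A_4,\quad\mathfrak S_4.$$

*If such a $G$ is cyclic, it consists of rotations. If it has order $2$, then $X(\mathbb R)$ is a sphere or a torus. All the listed groups and both real loci occur.*

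*Proof.* A quartic invariant under a rotation of order at least 5 about the $z$-axis is a polynomial in $z$ and $\zeta\bar\zeta$. It is singular where $z=\zeta\bar\zeta=0$. The list of finite subgroups of $\mathrm{SO}(3)$ now gives the first assertion. The second holds because $\gamma=-1$ on $V$. From now on $\gamma\notin G$, so $G$ embeds into $H\subset\mathfrak S_4$.

**Groups with no rotation of order 2.** Such a group is trivial, is generated by a reflection, is $\mathbb Z/3$, or is the reflection group $\mathfrak S_3$. The trivial group is not minimal, since $k\le4$.

For the reflection $g=\operatorname{diag}(1,1,-1)$, formula (5) gives $\dim V^g=4$. The involution $\gamma g$ fixes the genus one curve $z=0$, so Lemma 2.3 applies.

In the other two cases $F(x,y,0)=a(\zeta\bar\zeta)^2$ with $a\ne0$. The two $(-1)$-curves

$$m^\pm:\quad z=0,\quad w=\pm\sqrt a\,\zeta\bar\zeta$$

are $\mathbb Z/3$-invariant, have sum $-K$, and span a lattice $N$ of discriminant $-3$. By (5), $\dim V^{\mathbb Z/3}=3$, so the complement $N'$ of Lemma 2.2 has rank 2.

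If $G=\mathfrak S_3$, its reflections exchange $m^+$ and $m^-$, so $V^G\subset N'\otimes\mathbb R$. Equality holds, since $\dim V^G=2$ by (5). Lemma 2.2 thus excludes both groups.

**Groups containing $g=\operatorname{diag}(-1,-1,1)$.** Now $F$ is even in $z$, and smoothness forces the term $z^4$ to be present. Completing the square gives

$$w^2=\epsilon\,(z^2+q(x,y))^2+\Delta(x,y),\qquad\epsilon=\pm1,$$

where $\Delta$ has four distinct roots. Over each root lie two $g$-invariant $(-1)$-curves $\ell_i^\pm$, given by $w=\pm\sqrt\epsilon\,(z^2+q)$. We have $\ell_i^++\ell_i^-=-K$ and $\ell_i^+\cdot\ell_j^-=0$ for $i\ne j$.

Hence the classes $e_i=\ell_i^+-\ell_i^-$ satisfy $e_i^2=-6$ and $e_i\cdot e_j=2$. Their only relation is therefore $\sum e_i=0$, and they span $V^g$, which has dimension 3 by (5). If $\pi$ is the permutation of the roots by conjugation, then

$$\sigma e_i=\epsilon\,e_{\pi(i)}. \tag{6}$$

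It follows that $\langle g\rangle$ is minimal if and only if

$$\epsilon=-1\ \text{ and all roots of }\Delta\text{ are real}. \tag{7}$$

The real locus $X(\mathbb R)$ is the double of the region $\{F\ge0\}\subset\mathbb{RP}^2$. Under (7) this region misses any line through $(0:0:1)$ in a direction where $\Delta<0$. So $X(\mathbb R)$ is orientable, and is a sphere or a torus.

Next suppose that $F$ is invariant under the rotation $r:\zeta\mapsto i\zeta$. Then $\Delta=a(\zeta\bar\zeta)^2+\operatorname{Re}(c\zeta^4)$ with $c\ne0$, so $r$ fixes no root and permutes the roots as $(12)(34)$. Thus

$$V^r=\langle e_1+e_2\rangle,\qquad V^{\gamma r}=\langle e_1-e_2,\ e_3-e_4\rangle.$$

If $\langle\gamma r\rangle$ is minimal, then $\pi$ preserves $\{1,2\}$ and $\{3,4\}$. But $r$ acts on $t=x/y$ by $t\mapsto-1/t$, which preserves the upper half-plane. So $\pi=1$, and (7) holds.

The map $(x:y)$ then sends $X(\mathbb R)$ continuously into the two disjoint arcs where $\Delta\ge0$. These arcs are exchanged by $r$, since $r$ has no fixed point on $\mathbb{RP}^1$. So $X(\mathbb R)$ is empty or disconnected, contradicting rationality. This proves the assertion about cyclic groups.

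**Existence.** A quartic $Q(x^2,y^2,z^2)$ is smooth when all principal minors of the quadratic form $Q$ are nonzero. This covers the first three items below.

- *$\mathbb Z/2$.* Take $\epsilon=-1$ and $\Delta=x^4-3x^2y^2+y^4$, with $q=2y^2$ or $q=8y^2-2x^2$. Then (7) holds. The region $F\ge0$ lies in the chart $x=1$. Its image in the quadrant with coordinates $(y^2,z^2)$ is bounded, convex and meets both axes, and it contains the origin only for the first $q$. So the region is a disc or an annulus, giving a sphere or a torus.
- *$\mathbb Z/4$.* The surface $w^2=z^4-x^4-y^4$ has a sphere as its real locus. Here $\epsilon=1$ and $\pi$ exchanges $\{1,2\}$ with $\{3,4\}$. So $\sigma=-1$ on $V^r$.
- *$(\mathbb Z/2)^2$, $\mathrm D_4$, $\mathfrak A_4$, $\mathfrak S_4$.* Take $F=3(x^2y^2+y^2z^2+z^2x^2)-x^4-y^4-z^4$. In the triangle of points $(x^2:y^2:z^2)$, the condition $F\ge0$ cuts out a convex set meeting all three sides. So $X(\mathbb R)$ is connected. Here $\epsilon=-1$, and $\Delta=\frac54(x^4+6x^2y^2+y^4)$ has purely imaginary roots. By (6), $\sigma=-h$ on $V^g$ for $h=\operatorname{diag}(1,-1,-1)$. Thus every group containing $g$ and $h$ is minimal.
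- *$\mathfrak S_3$.* Take $F=z^4+z(\zeta^3+\bar\zeta^3)-(\zeta\bar\zeta)^2$, with $G$ generated by the rotations $\zeta\mapsto\omega\zeta$ and $(\zeta,z)\mapsto(-\bar\zeta,-z)$. Differentiation shows that $F$ is smooth, and $F\ge0$ is a star-shaped region of the chart $z=1$. By (5), $\dim V^G=1$. This space is spanned by $m^+-m^-$, which $\sigma$ negates because $a=-1$. ∎

## 7. Del Pezzo surfaces of degree 1

Write $X$ as $w^2=z^3+f_4(x,y)z+f_6(x,y)$ in $\mathbb P(1,1,2,3)$, and put $\zeta=x+iy$ and $\rho=\zeta\bar\zeta$. Each real automorphism has a unique real representative fixing $z$ and $w$. So $\operatorname{Aut}(X)$ is the stabilizer of $(f_4,f_6)$ in $\mathrm{GL}_2(\mathbb R)$, which we regard as a subgroup of $\mathrm O(2)$. The Bertini involution is $\beta=-1$.

Invariance under $\mathbb Z/n$ means that $f_4$ and $f_6$ involve only monomials $\zeta^a\bar\zeta^b$ with $n\mid a-b$. Invariance under $\mathrm D_n$ means in addition that their coefficients are real.

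**Proposition 7.1.** *On an $\mathbb R$-rational del Pezzo surface of degree $1$, a group is minimal if and only if it contains $\beta$. The minimal groups are $\mathbb Z/n$ and $\mathrm D_n$ for $n=2,4,6$, and all six occur.*

*Proof.* A rotation of order other than $1,2,3,4,6$ makes $f_4$ and $f_6$ multiples of $\rho^2$ and $\rho^3$. Then $X$ is singular at $w=z=\rho=0$. So the groups containing $\beta$ are among those listed, and they are minimal.

To realize them, take $f_4=0$, with $f_6=(x^2+y^2)(x^4+y^4)$ or $f_6=\operatorname{Re}\zeta^6$. These surfaces admit $\mathrm D_4$ and $\mathrm D_6$, and they are smooth because $f_6$ has distinct roots. Their real loci are connected, because $z$ is a continuous function of $(x,y,w)\in\mathbb R^3\setminus\{0\}$.

A group not containing $\beta$ is trivial, is generated by a reflection, or is $\mathbb Z/3$ or $\mathrm D_3$. The trivial group is again excluded by $k\le4$.

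With $W=\mathbb R^2$, formula (1) gives $V\cong(S^5W+S^3W-W)\otimes\det$. A reflection $g$ therefore has trace zero, and $\dim V^g=4$. The reflection $\beta g$ fixes a member of $|-K|$ pointwise. That curve is integral and lies in a smooth fixed locus, so it is smooth of genus one. Lemma 2.3 applies.

For $\mathbb Z/3$ and $\mathrm D_3$, rotate $\zeta$ so that the coefficient of $\zeta^6$ in $f_6$ is real and $G$ fixes $p=\operatorname{Re}\zeta^3$. Since $\operatorname{Re}\zeta^6=2p^2-\rho^3$, the equation becomes

$$w^2-cp^2=z^3+a\rho^2z+b\rho^3.$$

Smoothness gives $c\ne0$ and $(a,b)\ne(0,0)$. Hence $t^3+at+b$ has two distinct roots $\lambda,\mu$. The $(-1)$-curves

$$\ell:\ z=\lambda\rho,\ \ w=\sqrt c\,p,\qquad\qquad\ell':\ z=\mu\rho,\ \ w=-\sqrt c\,p$$

are $G$-invariant. They are disjoint, because $\rho$ and $p$ have no common root. So $\ell+K$ and $\ell'+K$ lie in $M^G$ and have intersection number $-1$. By Lemma 2.1, $G$ is not minimal. ∎

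This completes the proof of Theorem 1.1.
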